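# Graded-simple Lie algebras of bounded multiplicity with a Witt row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Zhang and Zhao classified the $\mathbb Z\times\mathbb Z$-graded Lie algebras that have components of dimension at most one, have the Witt algebra as row zero, and are generated by that row and a transversal $\mathfrak{sl}_2$. We classify the graded-simple Lie algebras whose row zero is the Witt algebra, in any lattice rank, assuming only that the dimensions of the components are bounded. They are Poisson algebras of Witt–Block type or their half-space subalgebras. In particular, multiplicity at most one is a consequence of boundedness.

## 1. Introduction

We work over $\mathbb C$; other fields are treated in §8. The Witt algebra $W$ has basis $L_m$ ($m\in\mathbb Z$) with $[L_m,L_n]=(n-m)L_{m+n}$. Let $\Gamma$ be a torsion-free abelian group and let $A=\bigoplus A_{i,\gamma}$ be a $\mathbb Z\times\Gamma$-graded Lie algebra. Its *rows* are the spaces $A_\gamma=\bigoplus_iA_{i,\gamma}$. We impose two conditions:

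* **(W)** $A_0=W$, with $A_{m,0}=\mathbb CL_m$.
* **(B)** There is an $N$ with $\dim A_{i,\gamma}\le N$ for all $i,\gamma$.

### The examples

Let $\alpha,d:\Gamma\to\mathbb C$ be additive and put $s=1+d$. Take symbols $X^\gamma_a$ of degree $(a-\alpha(\gamma),\gamma)$, for $a\in\alpha(\gamma)+\mathbb Z$, with
$$[X^\gamma_a,X^\delta_b]=\bigl(s(\gamma)b-s(\delta)a\bigr)X^{\gamma+\delta}_{a+b}.\tag{1}$$
This is the Poisson bracket of the functions $e^{aq}p^{s(\gamma)}$. The element $X^\gamma_0$ is central if $s(\gamma)=0$, and it never occurs in a bracket if $s(\gamma)=-1$. Factor out the former elements and omit the latter. Call the result $H(\alpha,d)$. If $d(\Gamma)=\mathbb Z$, the rows with $d\ge-1$ form a subalgebra $H^+(\alpha,d)$.

Both algebras are graded-simple. Their rows are simple $W$-modules, and bracketing row $\gamma$ with row $\delta$ gives row $\gamma+\delta$ unless $s(\gamma)=s(\delta)=0$. So a nonzero graded ideal contains row $0$, and hence every row.

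### Previous results

* Continuing work of Osborn and Zhao [OZ], Su, Zhang and Zhao [SZZ] treat $\Gamma=\mathbb Z$ and $N=1$ under (W) and the further condition

  **(G)** $A_{0,-1}\oplus A_{0,0}\oplus A_{0,1}\cong\mathfrak{sl}_2$, and this subalgebra and $W$ generate $A$.

  They obtain generalized Witt algebras, Block algebras, half-plane subalgebras, and certain extensions.
* Iohara and Mathieu [IM1] classify the graded-simple $\mathbb Z^n$-graded Lie algebras all of whose components have dimension *exactly* one. They do not assume (W). Their hypothesis excludes higher multiplicities, and also the algebras $H^+$.
* For simple $\mathbb Z$-graded Lie conformal algebras with Virasoro degree-zero part, Su and Yue [SY] and Xu [X] obtained classifications when all ranks are at most one. Xu, Yu and Luo [XYL] allow other degree-zero parts, still with bound one.
* Chen, Liu and Yang [CLY] classify the simple Lie superalgebras containing $W$ whose $L_0$-eigenspaces have bounded dimension and lie in finitely many cosets of $\mathbb Z$. Of the algebras above, only $W$ satisfies these hypotheses.

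### New results

**Theorem A.** *Let $A$ be graded-simple and satisfy (W) and (B). Assume that the $\gamma$ with $A_\gamma\neq0$ generate $\Gamma$. Then $A$ is isomorphic, as a graded Lie algebra, to some $H(\alpha,d)$ or $H^+(\alpha,d)$. In particular, $\dim A_{i,\gamma}\le1$.*

The assumption on the support is only a normalization. There is no $\mathfrak{sl}_2$ hypothesis, no hypothesis on generators, and no restriction on $N$ or on the rank of $\Gamma$. The operator $\operatorname{ad}L_0$ is not assumed diagonalizable.

**Corollary B.** *Let $A$ satisfy (W) and (B). Let $I$ be the ideal generated by $W$, and let $R$ be the largest graded ideal of $I$ with $R\cap W=0$. Then $I/R$ is one of the algebras of Theorem A, for a subgroup of $\Gamma$. If it is $H(\alpha,d)$ for the whole group $\Gamma$, then $R$ is the centre of $I$.*

*In particular, let $\Gamma=\mathbb Z$ and assume (G), with $N$ arbitrary. Then either $A$ is a central extension of some $H(\alpha,d)$ with $d(1)\ne\pm1$, or $A/R\cong H^+(\alpha,d)$.*

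We do not classify the possible ideals $R$ over $H^+$. Under (G) and $N=1$, this is done in [SZZ].

**Corollary C.** *Let $\mathcal L=\bigoplus_{j\in\mathbb Z}\mathcal L_j$ be a graded-simple Lie conformal algebra with $\mathcal L_0=\mathrm{Vir}$. Suppose the $\mathcal L_j$ are finitely generated $\mathbb C[\partial]$-modules of bounded rank. Then all ranks are at most one. Thus the classification in [X] holds with an arbitrary bound.*

Condition (B) cannot be weakened to finite-dimensionality of the components (§8).

Following [SZZ] and [X], we begin with two opposite rows. We use the Poisson model as in [IM1], Kac's local Lie algebras [K], and the standard filtration of a transitive Lie algebra.

## 2. Preliminaries

Modules and submodules are graded, and *bounded* means that the components have bounded dimension. "Almost all" means all but finitely many.

For a bounded $W$-module $M$, let $M^a$ be the generalized $L_0$-eigenspace of *weight* $a$. Put $M^\times=\bigoplus_{a\ne0}M^a$, and let
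$$M'=M^\times+\sum_{a\neq0}L_{-a}M^a$$
be the submodule it generates. Then $WM\subset M'$. A vector is *pure* if it is homogeneous and lies in some $M^a$.

Let $T_s$ have basis $v_a$, with $a$ in a coset of $\mathbb Z$, and action
$$L_mv_a=(a-sm)v_{a+m}.\tag{2}$$
If we identify $v_a$ with $e^{aq}$ and $L_m$ with $e^{mq}\partial_q$, then $g\partial_q$ acts by $k\mapsto gk'-sg'k$. Let $\bar T_s$ be the nontrivial simple subquotient of $T_s$. It equals $T_s$ unless the weights are integral and $s\in\{0,-1\}$. The only isomorphism between different values of $s$ is $\bar T_0\cong\bar T_{-1}$, given by $v_a\mapsto av_a$. The graded dual of $\bar T_s$ is $\bar T_{-1-s}$.

By Mathieu's theorem [M], *a bounded simple graded $W$-module is trivial or is some $\bar T_s$.* The *rank* of a bounded $\mathbb Z$-graded module is its number of nontrivial composition factors. It is finite and additive in exact sequences. For fixed $\beta$, the dimension of the weight-$(i+\beta)$ part of the degree-$i$ component is independent of $i$, as long as $i+\beta\neq0$. The rank is the sum of these dimensions over $\beta$.

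A module $M$ of rank one has *type* $s$ if its nontrivial factor is $\bar T_s$. Then $M^\times$ has a *standard basis of type $s$*, meaning a basis that satisfies (2) whenever $a,a+m\ne0$. Types $0$ and $-1$ describe the same modules, with different standard bases.

No nonzero element of $W$ commutes with all $L_m$, $m\gg0$. Hence every equivariant $W$-valued pairing $B$ has the following property:

> **(P)** If $B(L_mx,y)=B(x,L_my)=0$ for all $m\gg0$, then $B(x,y)=0$.

**Lemma 2.1.** *Let $B:M_1\times M_2\to W$ be equivariant, with $M_i=M_i'$. If $B(M_1^a,M_2^b)=0$ whenever $a,b,a+b\ne0$, then $B=0$.*

*Proof.* By the formula for $M_1'$ and equivariance, each pure $x\in M_1$ annihilates $M_2^b$ for almost all $b$. By (P) it annihilates $M_2^\times$. The annihilator of $M_1$ is a submodule, so it is $M_2$. ∎

Consider an equivariant bilinear map between modules of rank one, with standard bases of types $s,t$ in the source and $u$ in the target. Write it as $(v_a,v_b)\mapsto c(a,b)v_{a+b}$ for $a,b,a+b\ne0$. Whenever all three values of $c$ are defined,
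$$(a+b-um)c(a,b)=(a-sm)c(a+m,b)+(b-tm)c(a,b+m).\tag{3}$$

**Lemma 2.2.** *Let $c\ne0$ solve (3).*

*(a) Suppose $\{s,t,u\}\not\subset\{0,-1\}$ and $(s,t,u)\ne(\frac23,\frac23,-\frac53)$. Then, for a suitable choice between types $0$ and $-1$, either $u=s+t$ and $c$ is constant, or $u=s+t-1$ and $c$ is a multiple of $sb-ta$.*

*(b) If $u=s+t-1$, then $c$ is a linear form. It is a multiple of $sb-ta$ unless $s=t=0$.*

*Proof.* Iohara and Mathieu [IM2, Theorem 2] determine the germs of solutions at $\operatorname{Re}a,\operatorname{Re}b\gg0$. (Their $\Omega^\delta$ is our $T_{-\delta}$.) The space of germs has dimension two if $s,t,u\in\{0,-1\}$, and at most one otherwise. It is nonzero exactly when $(s,t,u)=(\frac23,\frac23,-\frac53)$, or when $s+t-u\in\{0,1\}$ after some interchanges of $0$ and $-1$.

The functions in the statement solve (3). So it suffices to show that a solution $c$ with zero germ vanishes. Given $a\neq0$, choose $m\ll0$ with $a-m-sm\ne0$. Equation (3) at $(a-m,b)$ gives $c(a,b)=0$ for $\operatorname{Re}b\gg0$. The same holds with the variables exchanged. Now (3) at an arbitrary $(a,b)$, with $m\gg0$, gives $c(a,b)=0$. ∎

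We also use a standard fact from [K]. Suppose a $\mathbb Z$-graded Lie algebra $G$ is generated by $G_{-1}\oplus G_0\oplus G_1$. Then its quotient by the largest graded ideal meeting $G_0$ trivially depends only on this local part, taken modulo the kernels of the pairing $G_1\times G_{-1}\to G_0$. We call this quotient the *minimal algebra*. In it, an element of degree $n>0$ killed by $(\operatorname{ad}G_{-1})^n$ is zero, and symmetrically in negative degrees.

## 3. Pairings of opposite rows are Poisson brackets

In §§3–4, $A$ satisfies (W) and (B) but need not be simple. Put
$$\Sigma=\{\gamma\neq0:[A'_\gamma,A'_{-\gamma}]\ne0\}.$$
A *pair at* $\gamma\in\Sigma$ consists of submodules $U_\pm\subset A_{\pm\gamma}$ that are minimal subject to $U_\pm=U_\pm'$ and $[U_+,U_-]\ne0$. Let $V_\pm$ be the quotients of $U_\pm$ by the kernels of this pairing. By minimality, $V_\pm$ have rank one.

**Proposition 3.1.** *For every pair there is $d\in\mathbb C$ such that $V_\pm\cong\bar T_{1\pm d}$, with pairing*
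$$[v_a,v_b]=\bigl((1+d)b-(1-d)a\bigr)L_{a+b}.$$

*Proof.* By Lemmas 2.1 and 2.2, the coefficient of the pairing can be normalized to $sb-ta$ with $s+t=2$, or to $1$ with $s+t=1$.

The first formula defines a pairing of the simple quotients of $V_\pm$. By Lemma 2.1, applied to the difference, our pairing is its pull-back. By nondegeneracy, $V_\pm$ are then simple. The second formula with $\{s,t\}=\{2,-1\}$ is the first with $\{s,t\}=\{2,0\}$, written in another basis. It remains to exclude
$$[e_a,f_b]=L_{a+b},\qquad s+t=1,\quad s,t\ne-1.$$

*Step 1: a model.* Let $\mathcal O$ be the span of the functions $q^ke^{aq}$, with $k\ge0$ and $a\in\mathbb C$. Let $\mathfrak g$ be the minimal algebra with local part $f(\mathcal O)\oplus L(\mathcal O)\oplus e(\mathcal O)$, where $L(g)=g\partial_q$ and
$$[L(g),e(k)]=e(gk'-sg'k),\quad [L(g),f(k)]=f(gk'-tg'k),\quad[e(g),f(k)]=L(gk).$$
Let $\mathfrak g_{n,a}$ be the span of the Lie monomials in $e(e^{a_1q}),\dots,e(e^{a_nq})$, over all choices with $\sum a_i=a$. For $z\in\mathfrak g_{n,a}$ write
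$$\operatorname{ad}f(e^{b_1q})\cdots\operatorname{ad}f(e^{b_nq})\,z=\Phi_z(b)\,L(e^{(a+\sum b_i)q}).$$
These iterated brackets are constant-coefficient differential operators in their entries. So $\Phi_z$ is a polynomial in $b$, and it vanishes only if $z=0$. For a monomial $z$ it is also polynomial in the $a_i$.

We claim that $\dim\mathfrak g_{n,a}\le N$. Take $N+1$ monomials $z_r$ with the same total exponent, and $N+1$ tuples $b^{(l)}$. Then $\det\bigl(\Phi_{z_r}(b^{(l)})\bigr)$ is a polynomial in all the exponents. Suppose the exponents are weights of $V_\pm$ and no subsum that occurs is zero. Then the same numbers $\Phi$ are computed by the corresponding monomials in $A$. These lie in one homogeneous component, so the determinant vanishes by (B). Such exponents are Zariski dense among those with equal totals, which proves the claim.

*Step 2: more pairings of the same kind.* We have
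$$[f(k),[e(g),e(l)]]=-(1+s)\,e\bigl(k(gl'-g'l)\bigr).$$
Since $s\ne-1$, the space $\mathfrak g_2$ consists of elements $u(g)$, $g\in\mathcal O$, with $[u(g),f(k)]=e(gk)$. They transform with parameter $2s-1$. Likewise $\mathfrak g_{-2}$ consists of elements $v(g)$ with $[v(g),e(k)]=f(gk)$. Moreover
$$[u(g),[f(k),f(l)]]=L(gkl)-L(gkl)=0,$$
so $[\mathfrak g_2,\mathfrak g_{-2}]=0$.

Hence $U_g=\operatorname{ad}u(g)$ commutes with $Y_k=\operatorname{ad}v(k)$. Also $[U_gx,y]=-[x,U_gy]$ whenever $[x,y]$ has degree $-2$. It follows that
$$[U_{g_1}\cdots U_{g_i}e(g_0),\,Y_{k_1}\cdots Y_{k_i}f(k_0)]=(-1)^iL(g_0\cdots g_i\,k_0\cdots k_i).$$
For $j=2i+1$ put
$$E_j=U_1^ie(1),\qquad F_j=(-1)^iY_1^if(q),\qquad s_j=s+i(2s-1).$$
Then
$$[E_j,F_j]=L(q),\qquad[L(q),E_j]=-s_jE_j,\qquad[F_j,[E_j,L(q^k)]]=-ks_jL(q^k).$$
Put $w_m=(\operatorname{ad}E_j)^mL(q^k)$. Induction gives $[F_j,w_{m+1}]=c_mw_m$, where
$$c_m=s_j\Bigl(\frac{m(m+1)}2-k\Bigr)-m(k-1).$$

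If $|s_j|>2$, take $k=2$. The integer $m(m+1)/2-2$ is nonzero and has modulus at least $m/2$, so no $c_m$ vanishes. If $s_j=\frac12$, take $k=3$. Then $4c_m=m^2-7m-6\neq0$. Either $s=\frac12$ or $|s_j|\to\infty$. So we can fix $N+1$ odd numbers $j$, each with some $k\le3$ for which all $w_m$ are nonzero.

*Step 3: counting.* Let $n$ be a large common multiple of these $j$. Since $u(1)$ is a multiple of $[e(e^{-q}),e(e^q)]$, the element
$$z_j(a)=(\operatorname{ad}E_j)^{n/j}L(e^{aq})$$
lies in $\mathfrak g_{n,a}$. The function $\Phi_j(a;b)=\Phi_{z_j(a)}(b)$ is a polynomial in $(a,b)$.

Substitute $q\mapsto\lambda^2q$ and multiply $L,e,f$ by $\lambda^{-2},\lambda^{-1},\lambda^{-1}$ respectively. This is an automorphism of $\mathfrak g$ fixing $u(1)$. It shows that $\Phi_j$ is homogeneous of degree $(n+n/j)/2$.

By Step 2, $a^4$ does not divide $\Phi_j$: otherwise, differentiating $k$ times at $a=0$ would give $w_{n/j}=0$. So the lowest nonzero coefficient of $\Phi_j$ with respect to $a$ is homogeneous in $b$, of degree within $3$ of $(n+n/j)/2$. For large $n$ these $N+1$ degrees are distinct. Hence the $z_j(a)$ are linearly independent for small $a\ne0$. This contradicts Step 1. ∎

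Call a pair *half* if $d=\pm1$, and *full* otherwise.

## 4. Opposite rows pair with rank one

Fix a pair at $\gamma$, and let $G$ be the subalgebra generated by $W$ and $U_\pm$. Number the rows $n\gamma$ by $n$. Let $J$ be the largest graded ideal of $G$ with $J_0=0$. By Proposition 3.1 and (1), the minimal algebra $G/J$ is an algebra $H$ over $\mathbb Z$ if the pair is full, and an algebra $H^+$ if it is half. Put
$$M=J\oplus\Bigl(\bigoplus_nA_{n\gamma}\Bigr)\Big/G.$$
This is a bounded $G$-module with $M_0=0$. The composition factors of $A_{n\gamma}$ are those of $(G/J)_n$ together with those of $M_n$.

Since $G$ is generated by rows $0,\pm1$, the positive rows of $M$ form a submodule. The same holds for the graded dual $M^*$. A *lowest factor* is a graded-simple subquotient $S$ of one of these two submodules with $S^\times\ne0$. Every subquotient having a nonzero weight has a lowest factor.

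By the PBW theorem, the lowest row of $S$ is a simple $W$-module, and it determines $S$. This row is some $\bar T_t$, since otherwise $S$ would be trivial. There is a simple $G/J$-module with the same lowest row, so $JS=0$.

**Lemma 4.1.** *If there is a full pair at $\gamma$, then each $A_{n\gamma}$ has rank one and type $1+nd$. Moreover $\operatorname{rank}A_{\delta+\gamma}=\operatorname{rank}A_\delta$ for all $\delta\in\Gamma$.*

*Proof.* Let $a\ne0$ be a weight of $V_+$. By (1), the elements $a^{-1}X^n_{na}$ form a standard basis of a Witt subalgebra $W_a\subset G/J$. Let $\lambda$ be the degree of $X^1_a$.

In a graded module, define the *string* through degree $\mu$ and weight $c$ to be the sum, over $n\in\mathbb Z$, of the spaces of degree $\mu+n\lambda$ and weight $c+na$. If $|a|>|c|>0$, a string is a bounded $W_a$-module without weight zero. So all its terms have the same dimension.

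This is impossible for a string through a nonzero vector in the lowest row of a lowest factor. Hence $M^\times=0$, which proves the first assertion.

In particular, $G\to G/J$ is bijective in nonzero weights and in row $0$. So $W_a$ lifts to $A$. Applying the same observation to strings in $A$ gives the second assertion. ∎

**Lemma 4.2.** *Suppose there is a half pair at $\gamma$.*

*(a) There is no half pair at $2\gamma$.*

*(b) If there is a full pair at $2\gamma$, then $A_{\pm\gamma}$ have rank one.*

*Proof.* We may assume $d=1$. Let $S$ be a lowest factor, and let $v\neq0$ have weight $c\ne0$ in its lowest row. For $|a|>2|c|$, the vector $v$ is a lowest weight vector of nonintegral weight $2c/a$ for the $\mathfrak{sl}_2$ spanned by $X^1_a,L_0,X^{-1}_{-a}$. So $(X^1_a)^nv\ne0$ for all $n$, and $S$ has positive rank in every row from its lowest one onwards.

By (B), a filtration can therefore contain at most $N$ lowest factors. So $M_{>0}$ and $(M^*)_{>0}$ have finite filtrations whose factors are lowest factors or are concentrated in weight zero.

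(b) By Lemma 4.1, $M$ has rank zero in positive even rows. So $M_{>0}$ has no lowest factor, and $A_\gamma$ has rank one. By Lemma 4.1 again, so does $A_{-\gamma}$.

(a) Lift the Hamiltonian fields $g_p\partial_q-g_q\partial_p$ to the tangent bundle of the $(q,p)$-plane, and put $r=\dot p/\dot q$. This makes $H^+$ act on the span of the expressions
$$\dot q^{-t}e^{aq}p^ir^k\qquad(i,k\ge0).$$
Row $n$ raises $i+k$ by $n$. As a $W$-module, the part with $i+k=n$ is filtered by $k$, with factors $T_{t+n+k}$ for $0\le k\le n$.

The simple module with lowest row $\bar T_t$ is a subquotient of this module. Since our filtrations are finite, there is a constant $C$ such that every factor $\bar T_s$ in row $n>0$ of $M$ or $M^*$ satisfies $\operatorname{Re}s\ge n-C$.

A half pair at $2\gamma$ would give a factor $\bar T_{n+1}$ in $A_{2n\gamma}$ for all $n\geq1$, or in $A_{-2n\gamma}$ for all $n\geq1$. Row $2n$ of $G/J$ has type $2n+1$, and row $-2n$ is zero. So $\bar T_{n+1}$ would occur in $M_{2n}$, or $\bar T_{-n-2}$ would occur in $(M^*)_{2n}$. Both are impossible for large $n$. ∎

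Let $\tau:A\to W$ be the projection onto row $0$, and put $\omega(x,y)=\tau[x,y]$. Then
$$\omega(z,[x,y])=\omega([z,x],y)+\omega(x,[z,y]).\tag{4}$$
Let $Q$ be the kernel of the restriction of $\omega$ to $A'$, and put $\bar A=A'/Q$.

**Proposition 4.3.** *For $\gamma\in\Sigma\cup\{0\}$ there are unique numbers $s(\pm\gamma)$ with sum $2$ such that $\bar A_{\pm\gamma}\cong\bar T_{s(\pm\gamma)}$. The pairing is a nonzero multiple of $(s(\gamma)b-s(-\gamma)a)L_{a+b}$.*

*Proof.* Uniqueness and the case $\gamma=0$ are clear. By Proposition 3.1 and Lemma 2.1, it suffices to show that $\bar A_{\pm\gamma}$ have rank one. By Lemmas 4.1 and 4.2, we may assume that all pairs at $\gamma$ are half and that $2\gamma\notin\Sigma$.

Let $y,f\in A_{-\gamma}$ and $z,e\in A_\gamma$ be pure, and suppose $[y,f]$ and $[z,e]$ have nonzero weights. Then $[[y,f],[z,e]]=0$, that is,
$$[y,[f,[z,e]]]=[f,[y,[z,e]]].\tag{5}$$
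By the Jacobi identity, both sides can be computed from the pairing and the $W$-action. So (5) also makes sense in $\bar A$.

Choose a submodule $U\subset\bar A_\gamma$ of rank one, and a pair whose $U_+$ maps into $U$. The pair is half. So $U^\times$ has a standard basis $e_a$ of type $s\in\{2,-1\}$, and there are vectors $f_c$ ($c\ne0$) with $[f_c,e_a]=L_{a+c}$.

Let $y\in\bar A_{-\gamma}$ be pure of weight $b\neq0$, and write $[y,e_a]=\varphi(a)L_{a+b}$. Take $f=f_c$, $z=e_a$ and $e=e_{a'}$ in (5). Whenever the sums of weights that occur are nonzero, we get
$$(1+s)(a'-a)\varphi(a+a'+c)=\varphi(a)\bigl(a'-s(a+b)\bigr)-\varphi(a')\bigl(a-s(a'+b)\bigr).\tag{6}$$
For $s=2$, the right side is independent of $c$. For $s=-1$, the equation reads $(\varphi(a)-\varphi(a'))(a+a'+b)=0$. In both cases $\varphi$ is constant. After subtracting a multiple of $f_b$, we may assume $[y,U^\times]=0$.

Now let $z\in\bar A_\gamma$ be pure, with $[y,z]=\rho L_m$. Fix a large value of $a+c$. For almost all $a$, equation (5) gives
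$$-[y,[L_{a+c},z]]=\rho(a-sm)L_{a+c+m}.$$
Varying $a$ gives $\rho=0$. So $y=0$, and $\bar A_{-\gamma}$ has rank one. Now exchange $\gamma$ and $-\gamma$. ∎

Put $d(\gamma)=s(\gamma)-1$. We can now call $\gamma\in\Sigma$ itself *half* or *full*. Put $\Sigma^+=\{\gamma\in\Sigma:d(\gamma)=1\}$. We record two consequences of the above.

* If $\gamma$ is full, then $n\gamma\in\Sigma$ and $d(n\gamma)=nd(\gamma)$ for $n\ne0$.
* If $\gamma\in\Sigma^+$, then $A_{n\gamma}$ has a factor $\bar T_{n+1}$ for $n\ge1$.

## 5. The kernel of $\omega$

**Lemma 5.1.** *Let $z\in Q_\eta$ be pure of weight $b\ne0$, and let $a\ne0,-b$.*

*(a) We have $[z,Q^a]\subset Q$.*

*(b) If $[z,A_\delta^a]\not\subset Q$, then $\delta$ and $\delta+\eta$ are both half.*

*(c) If also $a\neq b$, then $\omega(z,[A^a,A^{-a}])=0$.*

*Proof.* By (4), $[z,Q^a]$ annihilates $A^c$ for almost all $c$. So (a) follows from Proposition 4.3.

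For (b) and (c), consider the rows $\delta$ and $\delta'=-\delta-\eta$. By (a) and (4), we may assume that both lie in $\Sigma\cup\{0\}$. Let $x_a,y_c$ be standard bases of these rows of $\bar A$, with $a,c\notin\{0,-b\}$. By (4), the coefficient of $\omega(z,[x_a,y_c])$ is
$$\Theta(a,c)=\varphi(a)P_1+\psi(c)P_2,$$
where
$$P_1=s(\delta')(a+b+c)-2c,\qquad P_2=s(\delta)(a+b+c)-2a.$$
Here $\varphi$ and $\psi$ are nonzero constant multiples of the coefficients of $\operatorname{ad}z$ on the two rows. Since $z\in Q$, we have $\Theta=0$ whenever $a+c\neq0$.

Neither $P_i$ becomes the zero polynomial when one variable is fixed at an allowed value. So either $\varphi=\psi=0$, or both agree almost everywhere with nonzero rational functions and $P_1/P_2=-\psi(c)/\varphi(a)$.

Assume the latter. Since $b\ne0$, the affine polynomials $P_1,P_2$ in $(a,c)$ are not proportional. By unique factorization, each involves only one variable. This means $s(\delta),s(\delta')\in\{0,2\}$, which proves (b).

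In this situation the $P_i$ do not vanish at allowed values. Dividing $\Theta$ by suitable $P_i$ gives a sum $\tilde\varphi(a)+\tilde\psi(c)$. Such a sum, if zero for $a+c\ne0$, is identically zero. So $\Theta=0$ in all cases, which proves (c). ∎

From now until the end of §7, $A$ is as in Theorem A. The space $A^\times+[A^\times,A^\times]$ is an ideal, so
$$A^0=\sum_{a\ne0}[A^a,A^{-a}].$$
Put $K=\{x\in A:\omega(x,A)=0\}$. By (4), this is a $W$-stable subalgebra.

**Lemma 5.2.** *(a) We have $K^\times=Q^\times$.*

*(b) If $x$ is pure and $\omega(x,A^c)=0$ for almost all $c$, then $x\in K$.*

*(c) We have $A_\gamma\subset K$ for $\gamma\notin\Sigma\cup\{0\}$, and $\Sigma$ generates $\Gamma$.*

*Proof.* (a) By Lemma 5.1(c), each element of $A^0$ annihilates $Q^b$ for almost all $b$. By (P) it annihilates $Q^\times$.

(b) For nonzero weight, use Proposition 4.3 and (a). If $x$ has weight zero, that case gives $[L_m,x]\in K$ for $m\ne0$. So $\omega(x,\cdot):A\to W$ is a module map. Its image has finitely many weights, so it is zero.

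(c) The first assertion follows from (a) and (b). Let $B$ be the sum of the rows outside $\langle\Sigma\rangle$. Then $B+[B,B]$ is a graded ideal whose row $0$ vanishes. Hence $B=0$. ∎

Let $\Gamma_1$ be the subgroup generated by the full elements. By Lemma 4.1, the rank of $A_\delta$ depends only on the coset $\delta+\Gamma_1$. In particular, it is one for $\delta\in\Gamma_1$. By Lemma 5.1(b), a full row acts on $\bar A$, as long as all weights involved are nonzero.

**Lemma 5.3.** *(a) The set $\Sigma\cup\{0\}$ is a union of $\Gamma_1$-cosets.*

*(b) Let $M$ be $A$ or $\bar A$. Let $\kappa$ be full, with $d(\kappa)=0$ or $|d(\kappa)|>2$. Suppose $M_\delta$ and $M_{\delta\pm\kappa}$ have rank one, and $M_\delta$ has type $t\notin\{0,-1\}$. Then $M_{\delta+\kappa}$ has type $t+d(\kappa)$.*

*Proof.* (a) Let $\kappa$ be full, and consider the strings from the proof of Lemma 4.1. Almost all $n\kappa$ are full, and the corresponding basis vectors generate $W_a$. So $Q$ meets each string in a $W_a$-submodule. Hence $\operatorname{rank}\bar A_{\delta+\kappa}=\operatorname{rank}\bar A_\delta$.

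(b) Put $s=s(\kappa)$ and $s'=2-s$. Neither lies in $\{0,-1,\frac23\}$. Take standard bases $e_a,f_b,v_c$ of $A_\kappa,A_{-\kappa},M_\delta$. Let $S_1$ and $S_2$ be the coefficients of $[f_b,[e_a,v_c]]$ and $[e_a,[f_b,v_c]]$.

Suppose $S_1\ne0$. By Lemma 2.2(a), $M_{\delta+\kappa}$ has types $u,u'$ for which the two brackets have degrees
$$k=s+t-u\in\{0,1\},\qquad k'=s'+u'-t\in\{0,1\}.$$
Since $k+k'=2+u'-u$, there are two possibilities:

* $u=u'$ and $k=k'=1$;
* $(u,u')=(0,-1)$ and $k+k'=1$, and the change of standard basis contributes a factor $a+c$.

In both cases $M_{\delta+\kappa}$ has type $s+t-1$, and $S_1$ is a polynomial of degree exactly two in $c$.

In the same way, $S_2$ is zero or has degree two in $c$. But $S_2-S_1$ is a nonzero multiple of $(sb-s'a)(c-t(a+b))$, which has degree one in $c$. So $S_1\neq0$. ∎

## 6. The two cases

**Case I: $\Sigma\subset\Gamma_1$.** Then $\Gamma=\Gamma_1=\Sigma\cup\{0\}$, and each row $A_\gamma$ has rank one and type $s(\gamma)$. The two consequences at the end of §4 give $d(n\gamma)=nd(\gamma)$ for all $n$ and $\gamma$.

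Let $\gamma\neq0$ and $\delta\in\Gamma$. Apply Lemma 5.3(b) to $n\gamma$ and $n\delta$, with $n$ large. Two types of the same module differ by at most one, so
$$n\,|d(\gamma+\delta)-d(\gamma)-d(\delta)|\le1.$$
Hence $d$ is additive.

**Case II: there is $\gamma_0\in\Sigma^+\setminus\Gamma_1$.** By Lemma 5.3(a), all elements of $\gamma_0+\Gamma_1$ are half. Suppose a full $\kappa$ had $d(\kappa)\ne0$. Then Lemma 5.3(b) would give $\bar A_{\gamma_0+n\kappa}$ the type $2+nd(\kappa)$ for large $n$, which is impossible.

So $d$ vanishes on all full elements. By Lemma 5.3(b), $s=1$ on $\Gamma_1$, and $\Sigma^+$ is a union of $\Gamma_1$-cosets.

For $\gamma\in\Sigma^+$ and $n\ge1$, the factor $\bar T_{n+1}$ of $A_{n\gamma}$ shows that $n\gamma\notin\Gamma_1$. Together with Lemma 4.2(a), this gives $2\gamma\notin\Sigma$.

**Proposition 6.1.** *In Case II, $\Sigma^+=\gamma_0+\Gamma_1$. Consequently $\Gamma=\Gamma_1\oplus\mathbb Z\gamma_0$.*

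*Proof.* *Step 1: the half rows.* Let $\gamma\in\Sigma^+$. Since $2\gamma\notin\Sigma$ and $Q^\times\subset K$, equation (6) holds for every pure $y\in A_{\mp\gamma}$, including those of weight zero. So its function $\varphi$ is constant.

Sending $y$ of weight $b$ to $\varphi v_b$ defines equivariant maps
$$\iota:A_\gamma\to T_2,\qquad\iota:A_{-\gamma}\to T_{-1}.$$
For $y\in A_{-\gamma}$ and $z\in A_\gamma$ we have $[y,z]=\iota(y)\iota(z)\partial_q$. This holds by construction when one weight is nonzero, and then in general by (P).

*Step 2: evaluation at $q=0$.* Define $\theta:A\to\mathbb C$ by $\theta(L_m)=1$ for all $m$, and $\theta=0$ on the other rows. Put $\Omega(x,y)=\theta[x,y]$. The kernel $\mathfrak s$ of $\Omega$ is a $\Gamma$-graded subalgebra containing $K$. It acts on $V=A/\mathfrak s$ and preserves $\Omega$. In this proof only the $\Gamma$-grading is used from now on.

Let $h=L_1-L_0=(e^q-1)\partial_q$, acting by $\operatorname{ad}$. We have $\theta(hx)=-\theta(x)$, so
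$$\Omega((h+1)x,y)=-\Omega(x,hy).\tag{7}$$
Thus $h$ acts on $V$. The rows of $V$ are as follows.

* If $\eta\notin\Sigma\cup\{0\}$, then $V_\eta=0$.
* If $\gamma\in\Sigma^+$, then by Step 1 evaluation at $0$ identifies $V_{\pm\gamma}$ with $\mathbb C$. The element $h$ acts by $-2$ on $V_\gamma$ and by $1$ on $V_{-\gamma}$. The algebra $\mathfrak s_0$ consists of the vector fields vanishing to second order at $0$, so it kills both lines.
* If $\kappa\in\Gamma_1$, then $h^2(h+1)^2V_\kappa=0$. Indeed, $hA\subset A'$, and $h(h+1)$ kills the $1$-jets at $0$ in $\bar A_\kappa=T_1$. So $h^2(h+1)A_\kappa$ is $\Omega$-orthogonal to $A'$, and (7) applies.

So $h$ satisfies a polynomial equation on $V$, with roots in $\{-2,-1,0,1\}$. The eigenvalue $-1$ occurs only in rows belonging to $\Gamma_1$.

*Step 3: completion.* Put $\mathfrak s^0=A$, $\mathfrak s^1=\mathfrak s$, and for $k\geq1$
$$\mathfrak s^{k+1}=\{x\in\mathfrak s^k:[x,A]\subset\mathfrak s^k\}.$$
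Then $[\mathfrak s^i,\mathfrak s^j]\subset\mathfrak s^{i+j-1}$, and $\mathfrak s^k/\mathfrak s^{k+1}$ embeds in $\operatorname{Hom}(V,\mathfrak s^{k-1}/\mathfrak s^k)$. Hence $h$ satisfies a polynomial equation on each $A/\mathfrak s^k$.

Form the Lie algebra $\hat A=\bigoplus_\eta\varprojlim_k A_\eta/\mathfrak s^k_\eta$. Let $\hat A(\mu)$ be the limit of the generalized $\mu$-eigenspaces of $h$. Every element has a component in each $\hat A(\mu)$, and $[\hat A(\mu),\hat A(\nu)]\subset\hat A(\mu+\nu)$. If $\hat{\mathfrak s}$ is the closure of $\mathfrak s$, then $\hat A/\hat{\mathfrak s}=V$. Write $\equiv$ for congruence modulo $\hat{\mathfrak s}$.

*Step 4: the contradiction.* Suppose $\gamma,\delta\in\Sigma^+$ and $\gamma-\delta\notin\Gamma_1$. Choose
$$e\in\hat A_\gamma(-2),\quad f\in\hat A_{-\gamma}(1),\quad e'\in\hat A_\delta(-2),\quad f'\in\hat A_{-\delta}(1)$$
with $\Omega(f,e)=\Omega(f',e')=1$.

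Take elements of $A_{\pm\gamma}$ whose images under $\iota$ have a simple zero at $q=0$. Passing to components and rescaling, we obtain $E\in\hat A_\gamma(-1)$ and $F\in\hat A_{-\gamma}(2)$, both in $\hat{\mathfrak s}$, with
$$[f,E]\equiv h\equiv[F,e].$$

The elements $u=[E,e']$ and $v=[F,f']$ have eigenvalues $-3$ and $3$, so they lie in $\hat{\mathfrak s}$. The elements $[f,e']$ and $[f',e]$ have eigenvalue $-1$ and lie in rows outside $\Gamma_1$, so they also lie in $\hat{\mathfrak s}$. Since $\hat{\mathfrak s}_0$ kills $V_{\pm\delta}$,
$$[f,u]\equiv[[f,E],e']\equiv-2e',\qquad[v,e]\equiv[[F,e],f']\equiv f'.$$
Since $u$ preserves $\Omega$, the first relation gives $[u,f']\equiv2e$. Also $[u,e]\equiv0$, because its eigenvalue is $-5$. Therefore
$$[[u,v],e]=[u,[v,e]]-[v,[u,e]]\equiv2e.$$
But $[u,v]\in\hat{\mathfrak s}_0$ kills $V_\gamma$. This is a contradiction. ∎

In Case II, extend $d$ additively to $\Gamma$ by $d(\Gamma_1)=0$ and $d(\gamma_0)=1$, and put $s=1+d$. Let $A_{[n]}$ be the sum of the rows with $d=n$. Then $A_{[n]}\subset K$ for $|n|\ge2$, and $K^\times\cap A_{[0]}=0$.

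**Lemma 6.2.** *In Case II, let $0\ne x\in K^\times$ be pure. Then $x\in A_{[n]}$ with $n\ge2$. Moreover $[f,x]\ne0$ for some pure $f\in A_{[-1]}$ whose weight avoids any prescribed finite set.*

*Proof.* *Step 1.* Let $z\in K$ and $y\in A$ be pure, with $z$, $y$ and $[z,y]$ of nonzero weights. Suppose $[z,y]\notin K$. We claim that $y\in A_{[-1]}$.

Otherwise, Lemma 5.1(b) and $K^\times\cap A_{[0]}=0$ force $y\in A_{[1]}$ and $z\in A_{[-2]}$. So $[z,y]$ lies in a row $-\delta$ with $\delta\in\Sigma^+$. A pair at $\delta$ generates an algebra with quotient $H^+$. By (1), there is a pure $u\in A_{2\delta}\subset K$ of large weight with $[u,[z,y]]\notin K$.

On the other hand, $[u,z]\in K^\times\cap A_{[0]}=0$ and $[u,y]\in A_{[3]}\subset K$. So $[u,[z,y]]=[z,[u,y]]\in K$, a contradiction.

*Step 2.* By simplicity, there is a least $k$ for which
$$\sigma(y_1,\dots,y_k)=\tau[y_1,[y_2,\dots,[y_k,x]]]$$
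is not identically zero. Here $k\ge2$, since $x\in K$. By minimality of $k$, the form $\sigma$ is symmetric.

Apply Lemma 5.2(b) to one variable at a time. We obtain pure $y_i$ with $\sigma(y_1,\dots,y_k)\ne0$, whose weights avoid the prescribed set, and such that no nonempty subsum of the weights of $x,y_1,\dots,y_k$ is zero.

Step 1 applies to $z=[y_3,\dots,[y_k,x]]\in K$ and gives $y_2\in A_{[-1]}$. By symmetry, all $y_i$ lie in $A_{[-1]}$. So $x\in A_{[k]}$ and $[y_k,x]\ne0$. ∎

## 7. Proof of Theorem A

Call a row $\gamma$ *standard* if $A_\gamma$ has rank one and type $s(\gamma)$. In Case I, all rows are standard. In Case II, Lemma 6.2 shows that the rows with $|d|\le1$ are standard and that the rows with $d\le-2$ have rank zero.

### The Jacobi identity

In each standard row choose a standard basis $X^\gamma_a$ ($a\ne0$), with $X^0_a=L_a$. The degree of $X^\gamma_a$ has the form $(a-\alpha(\gamma),\gamma)$ for a number $\alpha(\gamma)$.

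Suppose $\gamma,\delta,\gamma+\delta$ are standard. By Lemma 2.2(b), the coefficient of $[X^\gamma_a,X^\delta_b]$, for $a+b\ne0$, is a linear form in $a,b$. Unless $s(\gamma)=s(\delta)=0$, it equals
$$\nu(\gamma,\delta)\bigl(s(\gamma)b-s(\delta)a\bigr)$$
for a scalar $\nu(\gamma,\delta)$. We have $\nu(\gamma,0)=\nu(0,\gamma)=1$.

Let $x=X^\gamma_a$, $y=X^\delta_b$ and $z=X^\eta_c$. Assume that $s(\gamma)s(\delta)\ne0$, that all rows involved are standard, and that no subsum of $a,b,c$ is zero. Compare coefficients of $c^2$ in
$$[x,[y,z]]-[y,[x,z]]=[[x,y],z].$$
The right side has degree at most one in $c$, so
$$\nu(\gamma,\delta+\eta)\nu(\delta,\eta)=\nu(\delta,\gamma+\eta)\nu(\gamma,\eta)=:\mu.\tag{8}$$
Writing braces for the bracket (1), we then get
$$[[x,y],z]=\mu\{\{x,y\},z\}.\tag{9}$$
In particular, if $\kappa$ is full, then
$$\nu(-\kappa,\kappa+\eta)\nu(\kappa,\eta)=\nu(\kappa,-\kappa)\ne0.\tag{10}$$

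### The remaining rows in Case II

Let $0\ne f\in A_{[-1]}$ be pure of weight $c\ne0$. We claim that $[f,x]\ne0$ for every pure $0\ne x\in A_{[n]}$, $n\ge0$, of weight different from $0$ and $-c$.

For $n=0$ this follows from (10) and $\nu(0,\cdot)=1$. Let $n\ge1$. By Proposition 4.3 or Lemma 6.2, there is a pure $f'\in A_{[-1]}$ with $[f',x]\ne0$, whose weight avoids any finite set we choose. We may therefore arrange that $[f,f']\in A_{[-2]}^\times=0$ and that the induction hypothesis applies to $[f',x]$. Then
$$[f',[f,x]]=[f,[f',x]]\neq0,$$
which proves the claim.

It follows that every row has rank at most one. For $n\geq1$, the row $n\gamma_0$ contains $\bar T_{n+1}$. By Lemmas 4.1 and 5.3(b), all rows with $d\ge-1$ are therefore standard. Moreover $\nu(\gamma_0,n\gamma_0)\neq0$ for $n\ge-1$, because these brackets are nonzero in $H^+$.

### Normalizing $\nu$

Let $\Delta$ be the set of standard rows. So $\Delta=\Gamma$ in Case I, and $\Delta=\{d\ge-1\}$ in Case II. On a vector space with basis $\varepsilon_\delta$ ($\delta\in\Delta$), define
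$$t_\gamma\varepsilon_\delta=\nu(\gamma,\delta)\varepsilon_{\gamma+\delta}\qquad(\gamma\in\Delta,\ s(\gamma)\ne0).$$
These operators commute by (8). For full $\kappa$, the operator $t_\kappa$ is invertible by (10).

A diagonal operator commuting with all the $t_\gamma$ is scalar. So the $t_\kappa$ and the nonzero scalars generate an abelian extension of $\Gamma_1$ by $\mathbb C^*$. It splits, since $\mathbb C^*$ is divisible.

Rescale the $\varepsilon_\delta$, keeping $\varepsilon_0$ fixed, so that the split copy of $\Gamma_1$ acts by translation of the indices. In Case II, arrange also that $t_{\gamma_0}$ acts by translation. Rescale the bases $X^\delta$ by the same factors. This changes each $t_\gamma$ only by a scalar, so it still commutes with these translations. Hence
$$\nu(\gamma,\delta)=\nu(\gamma,0)=1.$$

Now suppose $s(\gamma)=s(\delta)=0$. In Case II, the row $\gamma+\delta$ has rank zero. In Case I, write $\gamma=2\gamma+(-\gamma)$, where $s(2\gamma)=-1$ and $s(-\gamma)=2$. Then (9) shows that the coefficient of $[X^\gamma_a,X^\delta_b]$ is zero.

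Thus (1) holds whenever $a,b,a+b\ne0$. Comparing degrees gives $\alpha(\gamma+\delta)=\alpha(\gamma)+\alpha(\delta)$ for $\gamma,\delta\in\Delta$ with $s(\gamma)\ne0$. So $\alpha$ is the restriction of an additive map on $\Gamma$.

### Weight zero

Let $H$ be $H(\alpha,d)$ in Case I and $H^+(\alpha,d)$ in Case II. Let $Z\subset A\oplus H$ be the span of the vectors $(X^\gamma_a,X^\gamma_a)$ with $a\ne0$. We have shown that $[Z^a,Z^b]\subset Z$ for $a+b\ne0$.

By the Jacobi identity, $[Z^a,Z^{-a}]$ maps $Z^c$ into $Z$ for $c\ne\pm a$. By (2), $Z^c=[L_m,Z^{c-m}]$ row by row for large $m$. So the same holds for every $c\ne0$. Hence the subalgebra $D$ generated by $Z$ satisfies $D^\times=Z$.

Both $A$ and $H$ are generated by their nonzero weights, so $D$ projects onto both. The kernels of the two projections are graded ideals of $H$ and of $A$ concentrated in weight zero. By simplicity they vanish. So $A\cong D\cong H$. ∎

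## 8. Consequences

**Proof of Corollary B.** We have $I=A^\times+[A^\times,A^\times]$. A nonzero graded ideal of $I/R$ contains $W$, hence all nonzero weights, hence everything. So Theorem A applies to $I/R$.

Suppose $I/R\cong H(\alpha,d)$ for the whole group $\Gamma$. Then each $\gamma\neq0$ with $d(\gamma)\ne\pm1$ carries a full pair in $A$, and these $\gamma$ generate $\Gamma$. By Lemma 4.1, all rows of $A$ have rank one. So $R^\times=0$, whence $[A^\times,R]=0$. Thus $R$ is central in $I$, and it is the whole centre because $I/R$ is graded-simple.

Under (G), we have $A=I$, and $A/R$ is generated by its nonzero rows $0,\pm1$. This excludes $H(\alpha,d)$ with $d(1)=\pm1$. ∎

**Proof of Corollary C.** The torsion of $\mathcal L$ is central, so each $\mathcal L_j$ is free. Put
$$A_{m,j}=\mathcal L_j/(\partial+m)\mathcal L_j,\qquad[x_m,y_n]=\bigl([x_\lambda y]|_{\lambda=m}\bigr)_{m+n}.$$
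This Lie algebra satisfies (W) and (B), and $\dim A_{m,j}=\operatorname{rank}\mathcal L_j$. Since $\mathcal L_0$ generates $\mathcal L$ as an ideal, polynomial interpolation gives $A=I$.

Consider the maps that send $x$ to the $\mathcal L_0$-component of $[y_1{}_{\lambda_1}\cdots[y_k{}_{\lambda_k}x]]$, for $k\geq 0$. Their common kernel is a proper graded ideal, so it is zero. Expand them in the variables $\lambda_i$ and $\partial+\sum\lambda_i$. The coefficients of the monomials in the $\lambda_i$ are $\mathbb C[\partial]$-linear forms on $\mathcal L_j$.

Finitely many of these forms already have zero common kernel. They keep this property modulo $\partial+m$ for almost all $m$. So $R_{m,j}=0$ for almost all $m$, and Corollary B gives $\operatorname{rank}\mathcal L_j\le1$. ∎

**Other fields.** For $\Gamma=\mathbb Z^n$, Theorem A holds over every field of characteristic zero, as in [SZZ].

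The structure constants lie in a countable subfield $k$, which embeds in $\mathbb C$. Under (W), graded simplicity means that $W$ generates $A$ as an ideal and that the maps $\tau\operatorname{ad}y_1\cdots\operatorname{ad}y_j$ ($j\ge0$) have zero common kernel. Both conditions are unaffected by field extension. So Theorem A applies after extending scalars from $k$ to $\mathbb C$.

The values of $\alpha$ lie in $k$, since the components have dimension at most one. For $H^+$, the map $d$ is integral. For $H$, the operator $L_0^2+L_0-L_{-1}L_1$ acts on the rows $\pm\gamma$ by scalars that differ by $6d(\gamma)$, so $d(\gamma)\in k$. Standard bases solve linear equations, so they exist over $k$. The normalization and weight-zero steps of §7 now work over $k$, the extension splitting because $\Gamma_1$ is free.

**Sharpness of (B).** In the algebra $\mathfrak g$ of §3, take $s=\frac12$ and fix $\alpha\notin\mathbb Z$. Consider the subalgebra generated by $W$, the $e(e^{aq})$ with $a\in\alpha+\mathbb Z$, and the $f(e^{bq})$ with $b\in-\alpha+\mathbb Z$.

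It satisfies (W) and (G). It is graded-simple, because the polynomials $\Phi_z$ detect nonzero elements and are determined by their values on a lattice coset. Its components are finite-dimensional, because in row $\pm n$ these polynomials have $n$ variables and degree at most $n-1$. By Proposition 3.1, the dimensions are unbounded. So (B) cannot be replaced by finite-dimensionality, even under (G).
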